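\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Ergodicity and growth for quasi-kernels]{Ergodicity and growth for quasi-kernels in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

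\begin{document}

\begin{abstract}
We study the subsets of a hyperbolic group on which a quasimorphism to $\R^k$ stays bounded. These quasi-kernels generalize the fundamental groups of $\Z^k$-covers, but they are only approximate groups, and we assume no regularity of the quasimorphism. We prove a local limit theorem for arbitrary quasimorphisms and show that quasi-kernels grow like $e^{\delta R}R^{-k/2}$, with applications to closed geodesics and to Anosov flows. Our main theorem is that a quasi-kernel acts ergodically on pairs of boundary points if and only if $k\leq2$.
\end{abstract}

\maketitle

\section{Introduction}

In 1981, Mary Rees proved that the geodesic flow on a $\Z^k$-cover of a closed hyperbolic manifold is ergodic exactly when $k\leq 2$ \cite{Rees}. Behind this threshold lies a counting estimate, later made precise by Pollicott and Sharp: the group of the cover has about $e^{\delta R}R^{-k/2}$ orbit points in a ball of radius $R$ \cite{PS}.

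Many hyperbolic groups have no nontrivial homomorphism to $\R$, but every non-elementary one has an infinite-dimensional space of quasimorphisms modulo bounded functions \cite{EF}. Recall that $\phi\colon\Gam\to\R^k$ is a \emph{quasimorphism} if $\phi(gh)-\phi(g)-\phi(h)$ is bounded. We say $\phi$ has \emph{full rank} if no nontrivial linear combination of its coordinates is bounded. The role of the kernel is played by the \emph{quasi-kernels}
\[
\Lam_r=\{g\in\Gam : \|\phi(g)\|\leq r\}.
\]
These are basic examples in the theory of approximate groups \cite{CHT,Hru}, for which Weaver has recently constructed Patterson-Sullivan densities and proved a shadow lemma \cite{Weaver}. It is natural to ask whether the dichotomy of Rees and the counting estimate hold for them. There is no covering space to work on, however, and a general quasimorphism is not a Birkhoff sum of a H\"older function, so the usual Fourier analysis of transfer operators is unavailable. We answer both questions for every quasimorphism.

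Let $\Gam$ be a non-elementary hyperbolic group with a \emph{H\"older metric} $d$ (Definition \ref{def:holder}). Examples are all word metrics, and the orbit metrics of closed negatively curved manifolds and of convex cocompact actions on $\mathrm{CAT}(-1)$ spaces. Write $|g|=d(1,g)$, and let $\delta$ be the critical exponent and $\nu$ the Patterson-Sullivan measure on $\partial\Gam$. A subset $\Lam\subset\Gam$ is \emph{ergodic} on a measured $\Gam$-space if $\bigcup_{g\in\Lam}gA$ has full measure whenever $A$ has positive measure. The central result is the following.

\begin{theorem}\label{thm:ergodic}
Let $\phi\colon\Gam\to\R^k$ be a quasimorphism of full rank. For all sufficiently large $r$, the following are equivalent:
\begin{enumerate}[(a)]
\item $k\leq 2$;
\item the series $\sum_{g\in\Lam_r}e^{-\delta|g|}$ diverges;
\item the conical limit set of $\Lam_r$ has full $\nu$-measure;
\item $\Lam_r$ is ergodic on $(\partial\Gam\times\partial\Gam,\nu\otimes\nu)$.
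\end{enumerate}
When they hold, every $\Lam_r$-density of dimension $\delta$ is equivalent to $\nu$.
\end{theorem}

On the way to this theorem we find the order of growth of every quasi-kernel.

\begin{theorem}\label{thm:growth}
Let $\phi\colon\Gam\to\R^k$ be a quasimorphism of full rank. There is an $r_0$ such that for all $r\geq r_0$ and $A>0$ there is a constant $C$ with
\[
\frac1C\leq\frac{\#\{g\in\Gam : |g|\leq R,\ \|\phi(g)-v\|\leq r\}}{e^{\delta R}R^{-k/2}}\leq C
\]
whenever $R\geq C$ and $\|v\|\leq A\sqrt R$. For each $r>0$, the upper bound holds uniformly over all $v\in\R^k$ and $R\geq1$.
\end{theorem}

Since $\phi$ may be altered by any bounded function, we do not ask for the ratio to converge. The method does give an exact constant for random walks, on any countable group, once the window is allowed to grow.

\begin{theorem}\label{thm:llt}
Let $G$ be a countable group and $\phi\colon G\to\R^k$ a quasimorphism of full rank. Let $w_1,w_2,\ldots$ be independent with a common law whose support generates $G$ as a semigroup, and assume $\EE\|\phi(w_1)\|^2<\infty$. Put $W=[-\frac12,\frac12]^k$. There are $\ell\in\R^k$ and a nondegenerate centered Gaussian density $\gamma$ such that, if $r_n\to\infty$ and $r_n=o(\sqrt n)$, then
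\[
\sup_{v\in\R^k}\left|\frac{n^{k/2}}{r_n^k}\,\PP\big(\phi(w_1\cdots w_n)\in n\ell+v+r_nW\big)-\gamma\Big(\frac v{\sqrt n}\Big)\right|\longrightarrow0 .
\]
\end{theorem}

The sequence $r_n$ may grow as slowly as we like. It cannot be taken bounded, as $\phi$ may take its values in a lattice.

Theorem \ref{thm:growth} also counts closed geodesics. In part (b) below, the quasimorphism comes from an action on the line by homeomorphisms, and it is useful that no regularity has to be checked.

\begin{corollary}\label{cor:closed}
Let $M$ be a closed negatively curved manifold.
\begin{enumerate}[(a)]
\item Let $\phi\colon\pi_1M\to\R^k$ be a homogeneous quasimorphism of full rank and let $r\geq r_0$. The number of primitive closed geodesics of length at most $T$ on which $\|\phi\|\leq r$ is comparable to $e^{\delta T}T^{-1-k/2}$ for large $T$.
\item Suppose $M$ is a hyperbolic $3$-manifold carrying a skew $\R$-covered Anosov flow with transversely orientable weak stable foliation. The number of primitive closed geodesics of length at most $T$ which are freely homotopic, up to orientation, to a periodic orbit is comparable to $e^{2T}T^{-3/2}$ for large $T$.
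\end{enumerate}
\end{corollary}

\subsubsection*{Historical remarks}

For homomorphisms and closed negatively curved manifolds, exact asymptotics are known for orbit points \cite{PS} and for closed geodesics \cite{PhS,KS}. The statistical theory of quasimorphisms began with regularity hypotheses which allow the same spectral methods. Horsham and Sharp proved a central limit theorem for H\"older quasimorphisms \cite{HS}, and Calegari and Fujiwara proved one for bicombable quasimorphisms \cite{CF}. Cantrell obtained further limit laws under a H\"older condition \cite{Cantrell}.

Bj\"orklund and Hartnick proved the central limit theorem along random walks for every quasimorphism \cite{BH}, and Carrasco and Rodriguez Hertz have developed thermodynamic formalism and limit theorems in this generality \cite{CRH}. A central limit theorem describes $\phi$ at scale $\sqrt n$, whereas a quasi-kernel is defined at scale one. We know of no earlier determination of the growth of a general quasi-kernel, even in a free group.

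We replace Fourier analysis by a combinatorial argument. Exchanging one factor of a long product for another changes $\phi$ by a prescribed vector, up to an error which does not depend on the two factors. If the vector is much longer than the error, then a family of such exchanges sweeps out a slightly distorted lattice in $\R^k$, and this gives both upper and lower bounds.

Several ingredients are classical. Extracting coin tosses from a random walk is a known route to local limit theorems for sums \cite{DM} and to concentration bounds for monotone functions \cite{AGKW}. Putting the coins in random order is Lubell's proof of Sperner's theorem \cite{Lubell}, the theorem which Erd\H os applied to the Littlewood-Offord problem \cite{Erdos}. Our use of the Efron-Stein inequality follows Mathieu and Sisto \cite{MS}. To pass from random walks to balls we use a regenerative representation of Gibbs measures, due to Lalley \cite{Lalley}; compare also \cite{CM}. The second moment argument for ergodicity is in the spirit of Aaronson and Sullivan \cite{AS}, and the uniqueness argument is Sullivan's \cite{Sullivan}.

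\subsubsection*{Structure of the paper}

Section \ref{sec:prelim} fixes notation and recalls the results we quote. In Section \ref{sec:local} we prove local estimates for functions of independent variables, and deduce Theorem \ref{thm:llt}. In Section \ref{sec:ps} we build a random walk which samples geodesics according to the Patterson-Sullivan class. We use it to prove Theorem \ref{thm:growth} and Corollary \ref{cor:closed} in Section \ref{sec:growth}. Section \ref{sec:ergodic} completes the proof of Theorem \ref{thm:ergodic}.

\section{Preliminaries}\label{sec:prelim}

We give $\R^k$, $k\geq1$, the $\ell^1$ norm and the standard basis $e_1,\ldots,e_k$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ which depends only on the fixed data, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Quasimorphisms}

Let $\phi\colon G\to\R^k$ be a quasimorphism, and fix $D\geq1$ with $\|\phi(gh)-\phi(g)-\phi(h)\|\leq D$ for all $g,h$. Then $\|\phi(1)\|\leq D$ and $\|\phi(g)+\phi(g^{-1})\|\leq2D$, and
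\begin{equation}\label{eq:replace}
\big\|\phi(gbh)-\phi(gah)-(\phi(b)-\phi(a))\big\|\leq4D .
\end{equation}
The homogenization $\bar\phi(g)=\lim\phi(g^n)/n$ is within $D$ of $\phi$. It is invariant under conjugation, and it is \emph{homogeneous}, meaning $\bar\phi(g^n)=n\bar\phi(g)$ for $n\in\Z$.

\begin{lemma}\label{lem:dense}
Suppose $\phi$ has full rank and $q\geq1$. There is a $c$ such that every $v\in\R^k$ is within $c$ of $\phi(g)$ for some product $g$ of $q$-th powers.
\end{lemma}

\begin{proof}
Choose $g_1,\ldots,g_k$ so that the $\bar\phi(g_i)$ form a basis of $\R^k$. Then $\phi(g_1^{qj_1}\cdots g_k^{qj_k})$ is within $2kD$ of the lattice point $q\sum j_i\bar\phi(g_i)$.
\end{proof}

The Efron-Stein inequality states that a square integrable function $f$ of $n$ independent variables has $\Var f\leq\frac12\sum_i\EE(f-f^{(i)})^2$, where $f^{(i)}$ is obtained by resampling the $i$-th variable.

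\begin{lemma}\label{lem:variance}
Let $\psi$ be a real function on a countable monoid such that $\psi(uv)-\psi(u)-\psi(v)$ is bounded. Let $w_1,w_2,\ldots$ be independent and identically distributed, with $\EE\psi(w_1)^2<\infty$. Then there is a number $\ell$, called the drift, such that $\EE(\psi(w_1\cdots w_n)-n\ell)^2\lesssim n$.
\end{lemma}

\begin{proof}
As in \eqref{eq:replace}, replacing $w_i$ by $w_i'$ changes $\psi(w_1\cdots w_n)$ by $\psi(w_i')-\psi(w_i)+O(1)$. Hence the variance is $O(n)$. The means are additive in $n$ up to a bounded error, so they equal $n\ell+O(1)$.
\end{proof}

\subsection{H\"older metrics}

Let $S$ be a finite symmetric generating set of a non-elementary hyperbolic group $\Gam$. Geodesics and geodesic words in $\Gam$ always refer to $S$. We write $\len(u)$ for the number of letters of a word $u$, and we apply $|\cdot|$ and $\phi$ to words by evaluating them in $\Gam$.

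\begin{definition}\label{def:holder}
A left-invariant pseudometric $d$ on $\Gam$ which is quasi-isometric to a word metric is a \emph{H\"older metric} if, for some $S$, there are $C_0>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:holder}
\big|\,|uwv|-|uwv'|-|u'wv|+|u'wv'|\,\big|\leq C_0\theta^{\len(w)}
\end{equation}
whenever the four words are geodesic.
\end{definition}

Taking $w,u',v'$ empty, we get for every geodesic word $uv$ that
\begin{equation}\label{eq:additive}
\big|\,|uv|-|u|-|v|\,\big|\leq C_0 .
\end{equation}
So $d$ is roughly geodesic, and therefore hyperbolic. It also follows that if $u$ and $u'$ are prefixes of the same geodesic word, then
\begin{equation}\label{eq:prefix}
|\len(u)-\len(u')|+\|\phi(u)-\phi(u')\|\lesssim1+\big||u|-|u'|\big| .
\end{equation}

For the word metric of $S$, the left side of \eqref{eq:holder} is zero. A $\mathrm{CAT}(-1)$ space is strongly hyperbolic \cite{NS}, which means that for some $a>0$ all quadruples satisfy
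\[
e^{a(d(x,y)+d(x',y'))}\leq e^{a(d(x,y')+d(x',y))}+e^{a(d(x,x')+d(y,y'))}.
\]
For a convex cocompact action, \eqref{eq:additive} holds by the Morse lemma. Put $x=u^{-1}$, $x'=u'^{-1}$, $y=wv$ and $y'=wv'$. The last term above is then $O(e^{-2a|w|})$ times either of the other two. This inequality, and the one with $y$ and $y'$ exchanged, give \eqref{eq:holder}.

\subsection{Shadows and densities}

The \emph{shadow} $\OO_t(g)\subset\partial\Gam$ consists of the endpoints of geodesic rays from $1$ which pass within word distance $t$ of $g$. We use three standard properties.
\begin{enumerate}[(S1)]
\item For fixed $t$, the shadows of the elements of a word sphere cover $\partial\Gam$ with bounded multiplicity. Their diameters tend to zero as the radius of the sphere grows.
\item For each $t$ there is a $t'$ with the following property. If $\OO_t(g)$ meets $\OO_t(h)$ and the word length of $g$ is at most that of $h$, then $\OO_t(h)\subset\OO_{t'}(g)$.
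\item The diameter of $\partial\Gam\smallsetminus g^{-1}\OO_t(g)$ tends to zero as $t\to\infty$, uniformly in $g$.
\end{enumerate}
The \emph{conical limit set} of $\Lam\subset\Gam$ is the set of points which, for some $t$, lie in $\OO_t(g)$ for infinitely many $g\in\Lam$.

Let $(g|\xi)$ be the Gromov product of $d$ based at $1$, extended to $\xi\in\partial\Gam$. It equals $|g|+O_t(1)$ on $\OO_t(g)$.

\begin{definition}
For $\Lam\subset\Gam$, a \emph{$\Lam$-density of dimension $\delta$} is a nonzero finite Borel measure $\sigma$ on $\partial\Gam$ such that, for $g\in\Lam$, the measure $g_*\sigma$ is equivalent to $\sigma$ and
\[
\frac{dg_*\sigma}{d\sigma}(\xi)\asymp e^{\delta(2(g|\xi)-|g|)},
\]
with constants independent of $g\in\Lam$.
\end{definition}

\begin{theorem}[\cite{Coo,BHM,BF}]\label{thm:ps}
The critical exponent $\delta$ of $\sum_{g\in\Gam}e^{-s|g|}$ is positive and finite. There is a $\Gam$-density $\nu$ of dimension $\delta$ which is a probability measure without atoms. For each large $t$ we have $\nu(\OO_t(g))\asymp e^{-\delta|g|}$ for all $g\in\Gam$, and $\Gam$ is ergodic for $\nu\otimes\nu$.
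\end{theorem}

\subsection{Coding}

By a theorem of Cannon \cite{Cannon,GH}, there is a finite directed graph with edges labelled by $S$ and with an initial vertex, such that the paths from the initial vertex spell geodesic words and correspond bijectively to $\Gam$. We may assume that every vertex can be reached. Then every path spells a geodesic word, and distinct paths from a given vertex represent distinct elements. The next lemma is a consequence of the growth quasi-tightness theorem of Arzhantseva and Lysenok.

\begin{lemma}[\cite{AL,GMM}]\label{lem:component}
The graph has a strongly connected component $\mathcal C$ with the following property. There is a finite set $E\subset\Gam$ such that every element of $\Gam$ has the form $eue'$, with $e,e'\in E$ and $u$ a path in $\mathcal C$.
\end{lemma}

Fix a vertex $p$ of $\mathcal C$. Let $\mathcal P$ and $\mathcal X$ be the sets of finite and infinite paths in $\mathcal C$ starting at $p$. For $u\in\mathcal P$, let $[u]\subset\mathcal X$ be the set of paths beginning with $u$. A \emph{loop} is an element of $\mathcal P$ which ends at $p$.

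Fix a multiple $N$ of the period of $\mathcal C$. We take it so large that $\theta^N\leq\frac12$, and that every $u\in\mathcal P$ with $\len(u)$ divisible by $N$ can be continued to a loop by exactly $N$ edges. Let $\mathcal L$ be the set of nonempty loops with length divisible by $N$. Every path in $\mathcal C$ extends to an element of $\mathcal L$ by adding boundedly many edges at its two ends. So after enlarging $E$ we have
\begin{equation}\label{eq:loops}
\Gam=E\,\mathcal L\,E .
\end{equation}

\subsection{Standing assumptions}

Section \ref{sec:local} uses no hyperbolicity. In Sections \ref{sec:ps}, \ref{sec:growth} and \ref{sec:ergodic}, the group $\Gam$ is non-elementary hyperbolic, $d$ is a H\"older metric, and $\phi\colon\Gam\to\R^k$ is a quasimorphism of full rank.

\section{Local estimates}\label{sec:local}

In this section we estimate the probability that a function of independent variables falls in a small ball. The hypothesis is that certain substitutions move the function by almost constant vectors.

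\subsection{Almost linear grids}

\begin{lemma}\label{lem:grid}
Let $Q=\prod_{i=1}^k\{0,\ldots,n_i\}$, let $K\geq1$ and let $0<\ep\leq\frac12$. Suppose $H\colon Q\to\R^k$ satisfies
\begin{equation}\label{eq:grid}
\|H(j+e_i)-H(j)-Ke_i\|\leq\ep K
\end{equation}
whenever $j$ and $j+e_i$ lie in $Q$.
\begin{enumerate}[(a)]
\item For $j,j'\in Q$ we have $\|H(j)-H(j')-K(j-j')\|\leq\ep K\|j-j'\|$. In particular $K\|j-j'\|\leq2\|H(j)-H(j')\|$.
\item Let $j\in Q$ and $v\in\R^k$, and suppose $Q$ contains all points of $\Z^k$ within $2\|H(j)-v\|/K$ of $j$. Then one of these points $j'$ has $\|H(j')-v\|\leq kK$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), sum \eqref{eq:grid} along a shortest lattice path from $j'$ to $j$.

For (b), suppose $\|H(j)-v\|>kK$. Some coordinate of $H(j)-v$ exceeds $K$ in absolute value. Move $j$ by one step in that coordinate, with the opposite sign. This lowers $\|H(j)-v\|$ by at least $K-\ep K\geq K/2$. Repeating, we stop after at most $2\|H(j)-v\|/K$ steps, so we never leave $Q$.
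\end{proof}

\subsection{Switches}

Let $w_1,w_2,\ldots$ be independent with law $\mu$ on a countable set, and fix $a_1,b_1,\ldots,a_k,b_k$ in the support of $\mu$. Choose $\eta>0$ so small that $\mu$ dominates $\eta$ times the sum of the Dirac masses at these $2k$ points.

Given $n$, we may generate the sequence as follows. Independently, each index up to $n$ is declared a \emph{switch of type $i$} with probability $2\eta$, for $i=1,\ldots,k$. A switch of type $i$ takes the value $a_i$ or $b_i$ by a fair coin toss. The other indices up to $n$ take values according to the normalized remainder of $\mu$, and later indices according to $\mu$.

Let $n_i$ be the number of switches of type $i$, and put these switches in a uniformly random order. The \emph{environment} is all of this data except the coin tosses.

Let $F$ be a measurable $\R^k$-valued function of the sequence. Given the environment and $j\in Q=\prod\{0,\ldots,n_i\}$, set the first $j_i$ switches of type $i$ to $b_i$ and the others to $a_i$, and let $H(j)$ be the resulting value of $F$. An initial segment of a random order is a uniformly random subset of its size. Hence $F$ has the law of $H(J)$, where, given the environment, $J$ has the product binomial law
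\[
\beta(j)=\prod_{i=1}^k\binom{n_i}{j_i}2^{-n_i}.
\]
That is, for Borel $U\subset\R^k$,
\begin{equation}\label{eq:formula}
\PP(F\in U)=\EE\sum_{j\in Q}\beta(j)\one_U(H(j)).
\end{equation}

\begin{definition}
A family of pairs $(F,n)$ is \emph{$(K,\ep)$-steered} if $H$ satisfies \eqref{eq:grid} outside a set of environments of probability at most $Ce^{-cn}$, where $C,c>0$ are uniform over the family.
\end{definition}

Call an environment \emph{good} if \eqref{eq:grid} holds and every $n_i$ is at least $\eta n$. Since $\EE n_i=2\eta n$, the other environments have exponentially small probability. Let $\bar\jmath$ be the center of $Q$. In a good environment, the usual estimates for binomial coefficients give
\begin{equation}\label{eq:binomial}
\beta(j)\lesssim n^{-k/2},\qquad|\beta(j)-\beta(j')|\lesssim n^{-(k+1)/2}\|j-j'\|.
\end{equation}
For each $T$ they also give a $c_T>0$ such that, for large $n$,
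\begin{equation}\label{eq:binomiallower}
\beta(j)\geq c_Tn^{-k/2}\quad\text{if }\|j-\bar\jmath\|\leq T\sqrt n .
\end{equation}

\begin{proposition}\label{prop:local}
The following hold uniformly over a $(K,\frac12)$-steered family and over $v\in\R^k$.
\begin{enumerate}[(a)]
\item For all $r\geq0$, we have $\PP(\|F-v\|\leq r)\lesssim(1+r)^kn^{-k/2}$.
\item For each $A>0$ there is a $c>0$ such that, if $n$ is large enough and $\PP(\|F-v\|\leq A\sqrt n)\geq\frac12$, then
\[
\PP(\|F-v\|\leq kK)\geq c\,n^{-k/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In a good environment, Lemma \ref{lem:grid}(a) shows that at most $(1+8r)^k$ points $j$ have $\|H(j)-v\|\leq r$. So (a) follows from \eqref{eq:formula} and \eqref{eq:binomial}.

For (b), note that $\EE\|J-\bar\jmath\|\leq k\sqrt n/2$. Hence $\|J-\bar\jmath\|\leq4k\sqrt n$ with probability at least $\frac78$. For large $n$, it follows that with probability at least $\frac14$ the environment is good and some $j$ satisfies
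\[
\|j-\bar\jmath\|\leq4k\sqrt n\quad\text{and}\quad\|H(j)-v\|\leq A\sqrt n .
\]
The sides of $Q$ have length at least $\eta n$, so Lemma \ref{lem:grid}(b) applies. It gives a $j'$ with $\|j'-\bar\jmath\|\leq(4k+2A)\sqrt n$ and $\|H(j')-v\|\leq kK$. Keep only this term in \eqref{eq:formula}, and apply \eqref{eq:binomiallower}.
\end{proof}

\subsection{The local limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
Write $\Phi_n=\phi(w_1\cdots w_n)$, and let $\ell$ be its drift from Lemma \ref{lem:variance}.

We first choose switches. The identity is a product of $q$ elements of the support, for some $q\geq1$. Let $c$ be given by Lemma \ref{lem:dense}. Fix $0<\ep\leq1/(20k)$ and put $K=(c+5D)/\ep$. Choose products of $q$-th powers $g_i$ with $\|\phi(g_i)-Ke_i\|\leq c$. Each $g_i$ is a product of elements of the support whose number is divisible by $q$. After padding, there is an $L$ such that $1,g_1,\ldots,g_k$ are all products of exactly $L$ such elements.

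Group the steps of the walk into $L$-tuples. Let $a_i$ be a tuple of elements of the support with product $1$, and $b_i$ one with product $g_i$. By \eqref{eq:replace}, the family $(\Phi_n,\lfloor n/L\rfloor)$, $n\geq L$, is $(K,\ep)$-steered. Using a single value of $\ep$, Proposition \ref{prop:local}(a) gives
\begin{equation}\label{eq:walkupper}
\PP(\|\Phi_n-v\|\leq r)\lesssim(1+r)^kn^{-k/2}.
\end{equation}

Next we recall why the central limit theorem of \cite{BH} holds. Cut $w_1\cdots w_n$ into blocks of $l$ steps and one shorter block. The difference between $\Phi_n$ and the sum of $\phi$ over the blocks changes by at most $4D$ when one block is resampled, so its coordinates have variance $O(1+n/l)$. By the classical central limit theorem, all subsequential limit laws of $(\Phi_n-n\ell)/\sqrt n$ lie within $O(l^{-1/2})$ of one centered Gaussian, in the bounded Lipschitz metric. As $l$ is arbitrary, there is a unique limit law, and it is a centered Gaussian. By \eqref{eq:walkupper} it has a density $\gamma$.

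Write $r=r_n$, and put
\[
h_n(y)=n^{k/2}r^{-k}\,\PP(\Phi_n\in n\ell+\sqrt n\,y+rW).
\]
This is the density of $(\Phi_n-n\ell-rU)/\sqrt n$, where $U$ is independent and uniform on $W$. So $h_n\to\gamma$ weakly, and the $h_n$ are uniformly bounded for large $n$ by \eqref{eq:walkupper}. It remains to prove that they are asymptotically equicontinuous.

Return to an arbitrary $\ep$, fix a good environment, and let
\[
Z(x)=\sum_j\beta(j)\one_{x+rW}(H(j)).
\]
We claim that if $0<t\leq1$, $\|x-x'\|\leq t\sqrt n$ and $n$ is large, then
\begin{equation}\label{eq:flat}
Z(x)\leq(1+O(\ep))Z(x')+C_\ep\,r^kn^{-k/2}\big(t+r/\sqrt n\big).
\end{equation}
Here the constant in $O(\ep)$ depends only on $k$.

If every $j$ which contributes to $Z(x)$ has $\|j-\bar\jmath\|>n^{2/3}$, then $Z(x)$ is smaller than any power of $1/n$ by Hoeffding's inequality, and the claim holds. Otherwise, fix a contributing $j_*$ within $n^{2/3}$ of $\bar\jmath$. Lemma \ref{lem:grid}(b) gives $j_0$ and $j_0'$, within $O(r+t\sqrt n)$ of $j_*$, such that
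\[
\|H(j_0)-x\|\leq kK\quad\text{and}\quad\|H(j_0')-x'\|\leq kK.
\]
We may assume $r\geq K/\ep$. By Lemma \ref{lem:grid}(a), every $j$ which contributes to $Z(x)$ has $K\|j-j_0\|\leq2kr$. All lattice points in this range lie in $Q$ and satisfy
\[
\|H(j)-x-K(j-j_0)\|\leq3k\ep r .
\]
So $j$ contributes if $K(j-j_0)\in(1-6k\ep)rW$, and only if $K(j-j_0)\in(1+6k\ep)rW$. Thus $Z(x)$ has $(1+O(\ep))(r/K)^k$ terms, and the same is true of $Z(x')$. By \eqref{eq:binomial}, every term of either sum is within $C_\ep n^{-k/2}(t+r/\sqrt n)$ of $\beta(j_*)$. This proves \eqref{eq:flat}.

Take expectations in \eqref{eq:flat}, and use \eqref{eq:formula} and the uniform bound on $h_n$. We obtain
\[
\limsup_{n\to\infty}\ \sup_{\|y-y'\|\leq t}|h_n(y)-h_n(y')|\leq C\ep+C_\ep t,
\]
with $C$ independent of $\ep$. So the left side tends to zero with $t$. By weak convergence, the averages of $h_n$ over cubes of a fixed size converge uniformly to those of $\gamma$. Together these two facts give $h_n\to\gamma$ uniformly.
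\end{proof}

\section{Patterson-Sullivan theory}\label{sec:ps}

Switches require exact independence, and the letters of a Patterson-Sullivan typical geodesic are not independent. In this section we cut such a geodesic into independent loops. The quasimorphism plays no part here.

\subsection{A conformal measure on paths}

For infinite paths $x,y$, let $n(x,y)$ be the length of their longest common prefix. Say that a positive function $\varrho$ is \emph{$c$-regular} on $[u]$ if
\[
|\log\varrho(ux)-\log\varrho(uy)|\leq c\,\theta^{n(x,y)}\quad\text{for all }ux,uy\in[u].
\]
For a loop $u$ and a measure $m$ on $\mathcal X$, let $u_*m$ be the image of $m$ under $x\mapsto ux$.

\begin{lemma}\label{lem:conformal}
There is a probability measure $m$ on $\mathcal X$ with $m[u]\asymp e^{-\delta|u|}$ for $u\in\mathcal P$. For every loop $u$, the measure $u_*m$ has a density $\rho_u$ with respect to $m$ which vanishes off $[u]$ and is $\delta C_0$-regular on $[u]$.
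\end{lemma}

\begin{proof}
If $u$ is a finite path and $ux$ is an infinite path in $\mathcal C$, put
\[
f_u(x)=\lim_{i\to\infty}\big(|ux_1\cdots x_i|-|x_1\cdots x_i|\big).
\]
By \eqref{eq:holder}, the limit exists and $|f_u(x)-f_u(y)|\leq C_0\theta^{n(x,y)}$. Also $f_{uv}(x)=f_u(vx)+f_v(x)$ and $f_u(x)=|u|+O(1)$.

Consider the transfer operator which sends a continuous function $\psi$ of infinite paths in $\mathcal C$ to $x\mapsto\sum_se^{-\delta f_s(x)}\psi(sx)$, where $s$ runs over the edges of $\mathcal C$ which can precede $x$. By the Schauder-Tychonoff theorem, its dual has an eigenmeasure $\tilde m$ with eigenvalue $z>0$. Thus
\[
\tilde m(uA)=z^{-\len(u)}\int_Ae^{-\delta f_u}\,d\tilde m
\]
for Borel sets $A$ of paths which can follow $u$. Since $\mathcal C$ is strongly connected, the paths from each vertex have positive mass. Therefore $\sum_{\len(u)=n}e^{-\delta|u|}\asymp z^n$, the sum being over paths in $\mathcal C$.

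By Lemma \ref{lem:component}, the series $\sum_ue^{-s|u|}$ has critical exponent $\delta$. Since $|u|\lesssim\len(u)$, it would diverge for some $s>\delta$ if $z>1$, and converge for some $s<\delta$ if $z<1$. Hence $z=1$. Let $m$ be the normalized restriction of $\tilde m$ to $\mathcal X$. Then $\rho_u(ux)=e^{\delta f_u(x)}$, and the lemma follows.
\end{proof}

\subsection{Independent loops}

The next proposition is a version of Lalley's regenerative representation \cite{Lalley}. We give a proof because we need to know the support of $\mu$.

\begin{proposition}\label{prop:regeneration}
There is a probability measure $\mu$ on $\mathcal L$ with the following properties. Every element of $\mathcal L$ has positive mass, and $\len$ has a finite exponential moment. If $w_1,w_2,\ldots$ are independent with law $\mu$, then the concatenation $w_1w_2\cdots$ has law $m$.
\end{proposition}

\begin{proof}
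Put $c_0=1+\delta C_0$ and $\kappa=(2c_0e^{c_0})^{-1}$. Let $u$ be a loop, let $\varrho$ be $1$-regular on $[u]$, and put $a=\int_{[u]}\varrho\,dm$. We claim that $\varrho-\kappa a\rho_u$ is positive and $2$-regular on $[u]$.

Indeed, $\psi=a\rho_u/\varrho$ is $c_0$-regular and has mean one for the probability measure $\varrho\,m/a$ on $[u]$. Hence $\psi\leq e^{c_0}$ and $|\psi(ux)-\psi(uy)|\leq c_0e^{c_0}\theta^{n(x,y)}$. So $1-\kappa\psi$ is at least $\frac12$ and is $1$-regular, which proves the claim.

Now let $\varrho_0=1$, and suppose that $\varrho_{j-1}$ is $2$-regular on each cylinder of length $(j-1)N$. As $\theta^N\leq\frac12$, it is $1$-regular on each cylinder of length $jN$. For the loops $u$ of length $jN$, define
\[
\mu(u)=\kappa\int_{[u]}\varrho_{j-1}\,dm,\qquad\varrho_j=\varrho_{j-1}-\sum_u\mu(u)\rho_u .
\]
By the claim, $\varrho_j$ is positive and $2$-regular on each cylinder of length $jN$.

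By the choice of $N$, each cylinder of length $(j-1)N$ contains the cylinder of a loop of length $jN$. This subcylinder carries a definite proportion of the $m$-mass, and hence of the $\varrho_{j-1}m$-mass. Therefore $\int\varrho_j\,dm$ decays exponentially in $j$. It follows that
\[
m=\sum_{u\in\mathcal L}\mu(u)\,u_*m,
\]
and that $\mu$ is a probability measure with an exponential tail. Iterating this identity $n$ times shows that $m$ agrees with the law of $w_1w_2\cdots$ on cylinders of length $n$.
\end{proof}

From now on, $(w_i)_{i\in\Z}$ are independent with law $\mu$. They are the coordinates on $\Omega=\mathcal L^\Z$, which carries the product measure $\PP$ and the shift $\tau$. A point $\omega\in\Omega$ determines a geodesic line through $1$, with endpoints
\[
\xi^-=\lim(w_{-n}\cdots w_0)^{-1},\qquad\xi^+=\lim w_1\cdots w_n .
\]
Put $\xi(\omega)=(\xi^-,\xi^+)$. Then $\xi(\tau^n\omega)=(w_1\cdots w_n)^{-1}\xi(\omega)$ for $n\geq1$.

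\begin{lemma}\label{lem:ac}
The law of $\xi$ is absolutely continuous with respect to $\nu\otimes\nu$.
\end{lemma}

\begin{proof}
A path $u$ in $\mathcal C$ is a prefix of $w_1w_2\cdots$ with probability $\lesssim e^{-\delta|u|}$. We first show the same bound for the probability $p_u$ that it is a suffix of $\cdots w_{-1}w_0$.

The path $u$ occurs in $w_1w_2\cdots$ just after position $i$ with probability
\[
\sum_{\len(s)=i}m[su]\lesssim e^{-\delta|u|}\sum_{\len(s)=i}m[s]\leq e^{-\delta|u|},
\]
where $s$ runs over the elements of $\mathcal P$ which can precede $u$. For each $n\geq\len(u)$, the path $w_1\cdots w_n$ ends with $u$ with probability $p_u$. Count these occurrences for $n\leq M$, and put $l=\EE\len(w_1)$. We get
\[
(M-\len(u))\,p_u\lesssim2Ml\,e^{-\delta|u|}+M\,\PP\big(\len(w_1\cdots w_M)>2Ml\big).
\]
Divide by $M$ and let $M\to\infty$ to obtain $p_u\lesssim e^{-\delta|u|}$.

Fix a large $t$. A geodesic ray from $1$ which ends in $\OO_t(g)$ passes within a bounded distance of $g$, and each group element is represented by boundedly many paths. So the laws $\nu^\pm$ of $\xi^\pm$ satisfy
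\[
\nu^\pm(\OO_t(g))\lesssim e^{-\delta|g|}\lesssim\nu(\OO_t(g)).
\]
Cover a closed set $A$ by those shadows from a large word sphere which meet it. By (S1) we obtain $\nu^\pm(A)\lesssim\nu(A)$. Since $\xi^-$ and $\xi^+$ are independent, the lemma follows.
\end{proof}

\section{Growth of quasi-kernels}\label{sec:growth}

\subsection{Counting in balls}

Let $s_0\geq1$ be an upper bound for $|\cdot|$ on $S$. For $x\in\mathcal X$ and $R\geq0$, let $x^R$ be the shortest prefix of $x$ with $|x^R|\geq R$, so that $|x^R|\leq R+s_0$. Put $F_R(x)=\phi(x^R)$. By Proposition \ref{prop:regeneration}, we may view $F_R$ as a function of $w_1,w_2,\ldots$. For $U\subset\R^k$, let
\[
\mathcal N_R(U)=\#\{g\in\Gam : R\leq|g|\leq R+s_0,\ \phi(g)\in U\}.
\]

\begin{lemma}\label{lem:transfer}
There is a $c_1$ such that, if $U^+$ denotes the $c_1$-neighborhood of $U$, then for all $R$ and $U$
\[
e^{\delta R}\,\PP(F_R\in U)\lesssim\mathcal N_R(U)\lesssim e^{\delta R}\,\PP(F_R\in U^+).
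\]
\end{lemma}

\begin{proof}
The possible values of $x^R$ represent distinct group elements, and each has probability $\asymp e^{-\delta R}$. This gives the first inequality.

For the second, write each $g$ counted by $\mathcal N_R(U)$ as $eue'$, using \eqref{eq:loops}. Then $|u|=R+O(1)$ and $\phi(u)=\phi(g)+O(1)$. By \eqref{eq:prefix}, we have $F_R\in U^+$ on $[u]$ for a suitable $c_1$, and each point of $\mathcal X$ lies in boundedly many of these cylinders. Each cylinder has mass $\asymp e^{-\delta R}$ and arises from at most $(\#E)^2$ elements $g$.
\end{proof}

\begin{lemma}\label{lem:centered}
For $n,R\geq1$ we have $\EE\|\phi(w_1\cdots w_n)\|^2\lesssim n$ and $\EE\|F_R\|^2\lesssim R$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:variance} on the monoid of loops, both to the coordinates of $\phi$ and to $|\cdot|$. The latter is allowed by \eqref{eq:additive}. Call the drifts $\ell\in\R^k$ and $\chi>0$. Comparing $x^R$ with $w_1\cdots w_{\lfloor R/\chi\rfloor}$ by \eqref{eq:prefix}, we find
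\begin{equation}\label{eq:concentration}
\EE\|F_R-R\ell/\chi\|^2\lesssim R .
\end{equation}
It remains to see that $\ell=0$. Let $U$ be the ball of radius $R^{2/3}$ about $R\ell/\chi$. For large $R$, \eqref{eq:concentration} and Lemma \ref{lem:transfer} give $\mathcal N_R(U)\gtrsim e^{\delta R}$. Inversion preserves $|\cdot|$ and changes the sign of $\phi$ up to an error $2D$. Hence, by Lemma \ref{lem:transfer} again, $F_R$ lies within a bounded distance of $-U$ with probability bounded below. This contradicts \eqref{eq:concentration} unless $\ell=0$.
\end{proof}

A switch changes $F_R$ in two ways: directly, and by moving the place where the path is cut. We control the second effect by exchanging an element for its inverse.

\begin{lemma}\label{lem:steered}
There are $K\geq1$, loops $a_i,b_i\in\mathcal L$ and $\ep_0>0$ such that both families
\[
\big(\phi(w_1\cdots w_n),\,n\big)_{n\geq1}\quad\text{and}\quad\big(F_R,\,\lfloor\ep_0R\rfloor\big)_{R\geq1/\ep_0}
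\]
are $(K,\frac12)$-steered.
\end{lemma}

\begin{proof}
In this proof the terms $O(1)$ do not depend on $K$. By Lemma \ref{lem:dense}, choose $g_i$ with $\phi(g_i)=\frac12Ke_i+O(1)$. By \eqref{eq:loops}, choose $a_i,b_i\in\mathcal L$ with $g_i^{-1}\in Ea_iE$ and $g_i\in Eb_iE$. Then
\[
|b_i|-|a_i|=O(1),\qquad\phi(b_i)-\phi(a_i)=Ke_i+O(1).
\]
By \eqref{eq:replace}, replacing a factor $a_i$ by $b_i$ changes $\phi(w_1\cdots w_n)$ by $Ke_i+O(1)$.

Now consider paths $x=ua_iy$ and $\tilde x=ub_iy$, and suppose that both are cut after the exchanged factor. Then $x^R=ua_iz$ and $\tilde x^R=ub_i\tilde z$, where $z$ and $\tilde z$ are prefixes of $y$. By \eqref{eq:additive},
\[
|z|=R-|u|-|a_i|+O(1),\qquad|\tilde z|=R-|u|-|b_i|+O(1).
\]
So $|z|-|\tilde z|=O(1)$, and \eqref{eq:prefix} gives $\phi(z)-\phi(\tilde z)=O(1)$. Hence
\[
F_R(\tilde x)-F_R(x)=Ke_i+O(1).
\]
Fix $K$ so large that both error terms have norm at most $K/2$.

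It remains to ensure that the cut comes after the first $n=\lfloor\ep_0R\rfloor$ loops, for every setting of the switches. Let $l_0$ be the greatest length of the $a_i$ and $b_i$. It suffices that $nl_0$, plus the total length of those of the first $n$ loops which are not switches, be less than $R/s_0$. For small $\ep_0$ this fails with probability exponentially small in $R$, because $\len$ has a finite exponential moment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemma \ref{lem:steered}, Proposition \ref{prop:local}(a) and Lemma \ref{lem:transfer}, every ball $U$ of radius $r$ satisfies
\[
\mathcal N_R(U)\lesssim(1+r)^ke^{\delta R}(1+R)^{-k/2}.
\]
For bounded $R$ this is trivial. Summing over annuli gives the upper bound.

Put $r_0=kK$, and let $\|v\|\leq A\sqrt R$. By Lemma \ref{lem:centered} and Chebyshev's inequality, $F_{R-s_0}$ lies within $(A+C)\sqrt R$ of $v$ with probability at least $\frac12$. For large $R$, Proposition \ref{prop:local}(b) then gives
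\[
\PP(\|F_{R-s_0}-v\|\leq r_0)\gtrsim R^{-k/2}.
\]
The lower bound follows from Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Closed geodesics}

In this subsection $\Gam=\pi_1M$ for a closed negatively curved manifold $M$, and $|g|=d(o,go)$ for a point $o$ of the universal cover.

\begin{lemma}\label{lem:classes}
Let $\Theta\subset\Lam_r$ be invariant under conjugation, and suppose that
\[
\#\{g\in\Theta : |g|\leq R\}\gtrsim e^{\delta R}R^{-k/2}
\]
for large $R$. Then the number of primitive conjugacy classes in $\Theta$ of translation length at most $T$ is comparable to $e^{\delta T}T^{-1-k/2}$ for large $T$.
\end{lemma}

\begin{proof}
Let $\Pi(T)$ count all nontrivial classes in $\Theta$ of length at most $T$. By Lemma \ref{lem:transfer}, a ball of radius $R$ contains $O(e^{\delta R})$ orbit points. So only $O(Te^{\delta T/2})$ of these classes are not primitive, and it suffices to estimate $\Pi$.

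A primitive closed geodesic of length $l$ has $\gtrsim l$ lifts passing within $\operatorname{diam}M$ of $o$. They give distinct conjugates $g$ with $|g|\leq l+2\operatorname{diam}M$. Apply the upper bound of Theorem \ref{thm:growth} to the classes with length in each unit interval, and sum. This gives
\begin{equation}\label{eq:classupper}
\Pi(T)\lesssim e^{\delta T}(1+T)^{-1-k/2}.
\end{equation}

Conversely, suppose $g\neq1$ has translation length $l$ and its axis is at distance $s$ from $o$. Then $|g|\geq l+2s-O(1)$, since the curvature is negative and $l$ is bounded below. A closed geodesic of length $l$ is covered by $\lceil l\rceil$ unit balls, so it has $\lesssim(1+l)e^{\delta s}$ lifts passing within $s$ of $o$. Hence the class of $g$ has $\lesssim(1+l)e^{\delta(R-l)/2}$ members with $|\cdot|\leq R$. For large $R$, the hypothesis now yields
\[
e^{\delta R}R^{-k/2}\lesssim R\sum_{0\leq j\leq R}e^{\delta j/2}\,\Pi(R-j).
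\]
By \eqref{eq:classupper} and the inequality $1+R\leq(1+j)(1+R-j)$, the terms with $j\geq j_0$ contribute at most a constant times
\[
e^{\delta R}R^{-k/2}\sum_{j\geq j_0}(1+j)^{1+k/2}e^{-\delta j/2}.
\]
For a large fixed $j_0$ they can be absorbed into the left side. The remaining terms are $O(R\,\Pi(R))$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
For (a), take $\Theta=\Lam_r$ in Lemma \ref{lem:classes}.

For (b), we use the following facts from \cite{Barbot,Fenley}. The weak stable leaf space of the lifted flow can be identified with $\R$ so that $\Gam$ acts minimally, by increasing homeomorphisms which commute with $x\mapsto x+1$. An element $g\neq1$ has a fixed point if and only if it is conjugate to a nonzero power of the class of a periodic orbit, and such an element acts nontrivially.

Put $\phi(g)=g(0)$. Since $|g(x)-x-g(0)|\leq1$ for all $x$, this is a quasimorphism, and it is unbounded by minimality. The set $\Theta$ of elements with a fixed point is invariant under conjugation and lies in $\Lam_1$. By Theorem \ref{thm:growth} and Lemma \ref{lem:classes}, with $k=1$ and $\delta=2$, it suffices to find a finite set $E'\subset\Gam$ such that $E'g$ meets $\Theta$ for every $g\in\Lam_{r_0}$.

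Take $h\in\Theta\smallsetminus\{1\}$, and a nondegenerate compact interval $I_0$ containing no fixed point of $h$. The intervals $h^nI_0$ shrink to a point. So by minimality, $I_0$ can be mapped by $\Gam$ into any given open interval. Also by minimality, finitely many translates of the interior of $I_0$ cover $[-r_0,r_0+1]$. Choose an integer $q$ such that every subinterval of length at most $1/q$ lies in one of these translates, and divide $[0,1]$ into $q$ equal closed intervals $I_1,\ldots,I_q$. There is then a finite set $E'$ such that every such subinterval can be mapped into each of $I_1,\ldots,I_q$ by an element of $E'$.

If $g\in\Lam_{r_0}$, then $g[0,1]$ has length one and lies in $[-r_0,r_0+1]$. Some $gI_j$ has length at most $1/q$, so $fgI_j\subset I_j$ for some $f\in E'$. Thus $fg$ has a fixed point.
\end{proof}

\section{Ergodicity}\label{sec:ergodic}

In this section we prove Theorem \ref{thm:ergodic}. We first work on $\Omega$, and then pass to the boundary by Lemma \ref{lem:ac}.

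\subsection{The second moment argument}

Write $\Phi_n=\phi(w_1\cdots w_n)$. Lemmas \ref{lem:centered} and \ref{lem:steered} and Proposition \ref{prop:local} give
\begin{align}
\PP(\|\Phi_n-v\|\leq r)&\lesssim(1+r)^kn^{-k/2}&&\text{for all }n,v,r,\label{eq:up}\\
\PP(\|\Phi_n-v\|\leq r_0)&\gtrsim n^{-k/2}&&\text{for large }n\text{ and }\|v\|\leq\sqrt n.\label{eq:low}
\end{align}
Put $r_1=r_0+2D$. It matters in the next proposition that $r_1$ does not depend on $A$, $B$ or $v$.

\begin{proposition}\label{prop:connect}
Suppose $k\leq2$. If $A,B\subset\Omega$ have positive measure and $v\in\R^k$, then for some $n\geq1$
\[
\PP\big(A\cap\tau^{-n}B\cap\{\|\Phi_n-v\|\leq r_1\}\big)>0 .
\]
\end{proposition}

\begin{proof}
Let $\ep>0$. By the martingale convergence theorem, there are $L\geq1$ and cylinders $A_0,B_0$, each fixing the coordinates in $(-L,L]$, with
\[
\PP(A\mid A_0)>1-\ep\quad\text{and}\quad\PP(B\mid B_0)>1-\ep .
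\]
Let $a=\PP(A_0)$ and $b=\PP(B_0)$. Below, the constants in $\lesssim$ and $\gtrsim$ do not depend on $\ep$, $L$ or the cylinders. For $n>2L$ put
\[
Y_n=A_0\cap\tau^{-n}B_0\cap\{\|\Phi_n-v\|\leq r_1\}.
\]

On $A_0\cap\tau^{-n}B_0$, the first and last $L$ factors of $w_1\cdots w_n$ are fixed. The other $n-2L$ factors remain independent with law $\mu$. Up to an error $2D$, the vector $\Phi_n$ is a fixed vector plus the value of $\phi$ on their product. Hence \eqref{eq:up} and \eqref{eq:low} give
\[
ab\,n^{-k/2}\lesssim\PP(Y_n)\lesssim ab\,(n-2L)^{-k/2},
\]
the first inequality holding for all large $n$.

If $n'-n>2L$, then on $Y_n\cap Y_{n'}$ we also have $\|\phi(w_{n+1}\cdots w_{n'})\|\leq2r_1+D$. So on each of two disjoint stretches of free coordinates, $\phi$ is confined to a fixed ball of radius $2r_1+3D$. By \eqref{eq:up},
\[
\PP(Y_n\cap Y_{n'})\lesssim ab^2\,(n-2L)^{-k/2}(n'-n-2L)^{-k/2}.
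\]

Let $V=\sum_{2L<n\leq M}\one_{Y_n}$ and $s_M=\sum_{n=1}^Mn^{-k/2}$. Since $k\leq2$, we have $s_M\to\infty$. The pairs with $|n'-n|\leq2L$ contribute at most $(4L+1)\EE V=o(s_M^2)$ to $\EE V^2$. Thus, for large $M$,
\[
\EE V\gtrsim ab\,s_M,\qquad\EE V^2\lesssim ab^2s_M^2 .
\]
By the Cauchy-Schwarz inequality,
\[
\sum_{2L<n\leq M}\PP(Y_n\smallsetminus A)=\EE\big[V\one_{A_0\smallsetminus A}\big]\lesssim\sqrt\ep\,ab\,s_M .
\]
Reading the sequence backwards, the same computation gives $\EE V'^2\lesssim a^2b\,s_M^2$ for $V'=\sum_{2L<n\leq M}\one_{\tau^nY_n}$. Hence
\[
\sum_{2L<n\leq M}\PP(Y_n\smallsetminus\tau^{-n}B)=\EE\big[V'\one_{B_0\smallsetminus B}\big]\lesssim\sqrt\ep\,ab\,s_M .
\]
For small $\ep$, these two sums together are less than $\EE V$. So $Y_n\cap A\cap\tau^{-n}B$ has positive measure for some $n$.
\end{proof}

\subsection{The dichotomy}

Fix $r\geq r_1+6D$, large enough that $\Lam_r$ contains $S$.

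\begin{proposition}\label{prop:dichotomy}
Conditions (a)--(d) of Theorem \ref{thm:ergodic} are equivalent. When they hold, there is a single $t$ such that $\nu$-almost every point lies in $\OO_t(g)$ for infinitely many $g\in\Lam_r$.
\end{proposition}

\begin{proof}
Assume (a), and let $A,B\subset\partial\Gam\times\partial\Gam$ have positive measure. By Theorem \ref{thm:ps}, the sets $\Gam A$ and $\Gam B$ have full measure. By Lemma \ref{lem:ac}, there are therefore $g_1,g_2\in\Gam$ such that $\xi^{-1}(g_1A)$ and $\xi^{-1}(g_2B)$ have positive measure in $\Omega$.

Apply Proposition \ref{prop:connect} to these two sets, with $v=\phi(g_1)-\phi(g_2)$. Restrict to a set of positive measure on which $w_1\cdots w_n$ is a fixed element $g$. Then $\|\phi(g)-v\|\leq r_1$, and $g_1A\cap gg_2B$ has positive measure by Lemma \ref{lem:ac}. The element $h=g_2^{-1}g^{-1}g_1$ satisfies $\|\phi(h)\|\leq r_1+6D$, and $hA\cap B$ has positive measure. As $B$ is arbitrary, (d) holds.

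Assume (d). Let $Z$ be the set of pairs joined by a geodesic passing within word distance $t_0$ of $1$. Since $\nu$ has no atoms, $Z$ has positive measure for large $t_0$, and it contains infinitely many disjoint sets $Z_1,Z_2,\ldots$ of positive measure. For almost every pair $z$ and every $i$, there is a $g_i\in\Lam_r$ with $g_i^{-1}z\in Z_i$. The $g_i$ are distinct because the $Z_i$ are disjoint.

So infinitely many elements of $\Lam_r$ lie within $t_0$ of a geodesic joining the two points of $z$. It follows that one of these two points lies in infinitely many shadows $\OO_t(g)$ with $g\in\Lam_r$, where $t$ depends only on $t_0$ and the hyperbolicity constant. If $L\subset\partial\Gam$ is the set of points with this property, we have shown that $(1-\nu(L))^2=0$. This proves (c) and the last assertion.

The implication from (c) to (b) follows from the shadow estimate of Theorem \ref{thm:ps} and the Borel-Cantelli lemma. Finally,
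\[
\sum_{g\in\Lam_r}e^{-\delta|g|}=\delta\int_0^\infty e^{-\delta R}\,\#\{g\in\Lam_r : |g|\leq R\}\,dR,
\]
so (b) implies (a) by Theorem \ref{thm:growth}.
\end{proof}

\subsection{Uniqueness of the density}

\begin{proposition}\label{prop:unique}
If $k\leq2$, then every $\Lam_r$-density $\sigma$ of dimension $\delta$ is equivalent to $\nu$.
\end{proposition}

\begin{proof}
Since $S\subset\Lam_r$, the support of $\sigma$ is $\Gam$-invariant, and so it is all of $\partial\Gam$. By (S3), for large $t$ the numbers $\sigma(g^{-1}\OO_t(g))$ are bounded below uniformly in $g$. For $g\in\Lam_r$, the density of $g_*\sigma$ is comparable to $e^{\delta|g|}$ on $\OO_t(g)$. Thus
\[
\sigma(\OO_t(g))\asymp e^{-\delta|g|}\qquad\text{for }g\in\Lam_r .
\]
Take $t$ large enough for the last assertion of Proposition \ref{prop:dichotomy} as well.

Let $U\subset\partial\Gam$ be open. The shadows $\OO_t(g)$ with $g\in\Lam_r$ which lie in $U$ cover $\nu$-almost all of $U$. Go through them in order of the word length of $g$, keeping each one which is disjoint from those already kept. This gives disjoint shadows $\OO_t(g_i)$, and by (S2) the shadows $\OO_{t'}(g_i)$ cover $\nu$-almost all of $U$. Hence
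\[
\nu(U)\leq\sum_i\nu(\OO_{t'}(g_i))\lesssim\sum_ie^{-\delta|g_i|}\lesssim\sum_i\sigma(\OO_t(g_i))\leq\sigma(U).
\]
So $\nu$ is absolutely continuous with respect to every $\Lam_r$-density of dimension $\delta$.

Suppose $\sigma$ gave positive mass to a $\nu$-null set $A$. Its restriction to $\Gam A$ would be a $\Lam_r$-density of dimension $\delta$ which is singular to $\nu$, contradicting what we have just proved.
\end{proof}

Propositions \ref{prop:dichotomy} and \ref{prop:unique} together are Theorem \ref{thm:ergodic}.

\end{document}
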